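\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{A short proof of Borg's cross-intersection theorem for subsets of a set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call two families $\mathcal{A}$ and $\mathcal{B}$ of sets \emph{cross-intersecting} if no set in $\mathcal{A}$ is disjoint from a set in $\mathcal{B}$. Borg proved that, for cross-intersecting families $\mathcal{A} \subseteq \binom{[m]}{\leq r}$ and $\mathcal{B} \subseteq \binom{[n]}{\leq s}$, the product $|\mathcal{A}||\mathcal{B}|$ is largest when each family consists of all the available sets that contain $1$. He also proved this for subfamilies of any two compressed hereditary families. We give a short self-contained proof of both results. One operation moves $\mathcal{A}$ or $\mathcal{B}$ into a star without changing either size, and the Harris--Kleitman inequality then gives the bound. The two hereditary families need only be compressed with respect to the element $1$.
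\end{abstract}

\section{Basic definitions and background} \label{Intro}

All sets and families in this paper are finite. We write $[n]$ for $\{1, \dots, n\}$, $2^X$ for the family of all subsets of a set $X$, and $\binom{X}{r}$ and $\binom{X}{\leq r}$ for the families of those subsets that have exactly $r$ and at most $r$ elements, respectively. Given a family $\mathcal{F}$ and an element $x$, the subfamily $\mathcal{F}(x) = \{F \in \mathcal{F} \colon x \in F\}$ is a \emph{star} of $\mathcal{F}$. A family is \emph{hereditary} if it is closed under taking subsets.

A family $\mathcal{A}$ is \emph{intersecting} if $A \cap B \neq \emptyset$ for all $A, B \in \mathcal{A}$. Families $\mathcal{A}_1, \dots, \mathcal{A}_k$ are \emph{cross-intersecting} if $A \cap B \neq \emptyset$ whenever $A \in \mathcal{A}_i$, $B \in \mathcal{A}_j$ and $i \neq j$.

Stars solve many extremal problems about such families. Erd\H{o}s, Ko and Rado \cite{EKR} showed that, for $r \leq n/2$, no intersecting subfamily of $\binom{[n]}{r}$ is larger than a star. Chv\'atal \cite{Chv} conjectured that every hereditary family has a star among its largest intersecting subfamilies. He verified this for compressed families, and Snevily \cite{Sn} did so for families that are compressed with respect to one element (see Section~\ref{Compsection} for these terms). A proof of the whole conjecture was recently given by Chang, Liu and Liu \cite{CLL}; see also \cite{EFF}. None of these results is used below.

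The largest product of sizes of two cross-intersecting families of sets of prescribed sizes was determined by Pyber \cite{Pyber} and by Matsumoto and Tokushige \cite{MT}. For sets of bounded size, Borg obtained the following theorem. Weighted versions appear in \cite{BorgW1,BorgW2}, and an application to triangulations appears in \cite{LT}.

\begin{theorem}[Borg \cite{Borg}] \label{mainthm}
Let $m$ and $n$ be positive integers, let $r \in [m]$, and let $s \in [n]$. Any cross-intersecting families $\mathcal{A} \subseteq \binom{[m]}{\leq r}$ and $\mathcal{B} \subseteq \binom{[n]}{\leq s}$ satisfy
\[|\mathcal{A}||\mathcal{B}| \leq \sum_{i=1}^r \binom{m-1}{i-1} \sum_{j=1}^s \binom{n-1}{j-1}.\]
The stars $\binom{[m]}{\leq r}(1)$ and $\binom{[n]}{\leq s}(1)$ attain the bound.
\end{theorem}

Our purpose is to give a simpler proof of this theorem and of its extension in \cite{Borg} to compressed hereditary families. Both follow from Theorem~\ref{main} below. As Borg observed, the result for two families settles the problem for any number of them.

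\begin{theorem}[Borg \cite{Borg}] \label{many}
Let $k \geq 2$, and let $1 \leq r_i \leq n_i$ for each $i \in [k]$. Any cross-intersecting families $\mathcal{A}_1 \subseteq \binom{[n_1]}{\leq r_1}, \dots, \mathcal{A}_k \subseteq \binom{[n_k]}{\leq r_k}$ satisfy
\[\prod_{i=1}^k |\mathcal{A}_i| \leq \prod_{i=1}^k \sum_{j=1}^{r_i} \binom{n_i-1}{j-1}.\]
The stars $\binom{[n_i]}{\leq r_i}(1)$ attain the bound.
\end{theorem}
\textbf{Proof.} Apply Theorem~\ref{mainthm} to each of the $\binom{k}{2}$ pairs of families, multiply the resulting inequalities, and take $(k-1)$th roots.~\hfill{$\Box$}

\medskip
The proof of Theorem~\ref{mainthm} in \cite{Borg} first compresses both families fully and then proceeds by induction on $m+n$. Sets that meet only in $n$ are handled by alterations that enlarge one family and shrink the other. These can decrease the product, which leads to a parity distinction and a long analysis of cases.

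The proof given here has two steps, and it needs neither that induction nor those cases. In Section~\ref{Compsection} we take a smallest intersection $T$ of a set in $\mathcal{A}$ and a set in $\mathcal{B}$ that both avoid $1$, and we replace $T$ by $\{1\}$ in all such pairs of sets. Both sizes stay the same, and repetition puts one of the families inside a star. In Section~\ref{Proof} we settle that situation by counting. The only tool is the Harris--Kleitman inequality, whose few lines of proof are included.

\section{The compression operation} \label{Compsection}

A family $\mathcal{F} \subseteq 2^{[n]}$ is \emph{compressed} if $(F \setminus \{j\}) \cup \{i\} \in \mathcal{F}$ whenever $1 \leq i < j \in F \in \mathcal{F}$ and $i \notin F$. It is \emph{compressed with respect to $1$} if this holds for $i = 1$. If $\mathcal{F}$ is hereditary and compressed with respect to $1$, then
\begin{equation}
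S \subsetneq F \in \mathcal{F} \quad \Rightarrow \quad S \cup \{1\} \in \mathcal{F}. \label{key}
\end{equation}
Indeed, $S \cup \{1\}$ is a subset of $F$ if $1 \in F$, and otherwise it is a subset of $(F \setminus \{j\}) \cup \{1\}$ for any $j \in F \setminus S$.

The operation in the next lemma exchanges a whole set for one element. The device of exchanging sets, chosen minimally so that the exchange does no harm, is familiar from proofs of the Kruskal--Katona Theorem and of Harper's Theorem; see Daykin \cite{D} and Frankl and F\"uredi \cite{FF}. The idea of altering just those pairs of sets that have a given intersection is used in \cite{Borg}, with the intersection $\{n\}$.

\begin{lemma} \label{comp}
Let $\mathcal{G}, \mathcal{H} \subseteq 2^{[n]}$ be hereditary and compressed with respect to $1$, and let $\mathcal{A} \subseteq \mathcal{G}$ and $\mathcal{B} \subseteq \mathcal{H}$ be cross-intersecting. Then there are cross-intersecting families $\mathcal{A}^* \subseteq \mathcal{G}$ and $\mathcal{B}^* \subseteq \mathcal{H}$, with $|\mathcal{A}^*| = |\mathcal{A}|$ and $|\mathcal{B}^*| = |\mathcal{B}|$, such that $\mathcal{A}^* \subseteq \mathcal{G}(1)$ or $\mathcal{B}^* \subseteq \mathcal{H}(1)$.
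\end{lemma}
\textbf{Proof.} Call a pair $(A,B) \in \mathcal{A} \times \mathcal{B}$ \emph{bad} if $1 \notin A \cup B$. If there is no bad pair, then $\mathcal{A}$ and $\mathcal{B}$ are already as required. Otherwise, let $T$ be a smallest set of the form $A \cap B$ with $(A,B)$ bad, and call a bad pair \emph{critical} if its intersection is $T$. Note that $T \neq \emptyset$.

Let $\delta(F) = (F \setminus T) \cup \{1\}$. Simultaneously for all critical pairs $(A,B)$, replace $A$ by $\delta(A)$ in $\mathcal{A}$, and replace $B$ by $\delta(B)$ in $\mathcal{B}$. Call the resulting families $\mathcal{A}'$ and $\mathcal{B}'$. By (\ref{key}), $\mathcal{A}' \subseteq \mathcal{G}$ and $\mathcal{B}' \subseteq \mathcal{H}$.

If $(A,B)$ is critical, then $\delta(A) \cap B = \emptyset$, so $\delta(A) \notin \mathcal{A}$. Also, $\delta$ is one-to-one on the sets that contain $T$ and avoid $1$. Hence $|\mathcal{A}'| = |\mathcal{A}|$. By symmetry, $|\mathcal{B}'| = |\mathcal{B}|$.

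We check that $\mathcal{A}'$ and $\mathcal{B}'$ are cross-intersecting. Two new sets share the element $1$, and two retained sets intersect by assumption. By symmetry, it remains to consider a new set $\delta(A) \in \mathcal{A}'$ and a retained set $B \in \mathcal{B}$. If these were disjoint, then we would have $1 \notin B$ and $A \cap B \subseteq T$. The pair $(A,B)$ would thus be bad and, by the minimality of $T$, critical. But then $B$ would not have been retained.

The new families have fewer sets avoiding $1$ than the old ones, so after finitely many repetitions no bad pair is left.~\hfill{$\Box$}

\section{Proof of Theorem~\ref{mainthm}} \label{Proof}

We prove the following statement. The case in which $\mathcal{G}$ and $\mathcal{H}$ are compressed is the general theorem of Borg \cite[Theorem 3.1]{Borg}.

\begin{theorem} \label{main}
Let $\mathcal{G} \subseteq 2^{[m]}$ and $\mathcal{H} \subseteq 2^{[n]}$ be hereditary and compressed with respect to $1$. Any cross-intersecting families $\mathcal{A} \subseteq \mathcal{G}$ and $\mathcal{B} \subseteq \mathcal{H}$ satisfy
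\[|\mathcal{A}||\mathcal{B}| \leq |\mathcal{G}(1)||\mathcal{H}(1)|.\]
The stars $\mathcal{G}(1)$ and $\mathcal{H}(1)$ attain the bound.
\end{theorem}
Theorem~\ref{mainthm} is the case $\mathcal{G} = \binom{[m]}{\leq r}$, $\mathcal{H} = \binom{[n]}{\leq s}$.

We first recall a classical inequality, together with its usual proof. A family $\mathcal{U} \subseteq 2^X$ is an \emph{upset} if $U \subseteq V \subseteq X$ and $U \in \mathcal{U}$ imply $V \in \mathcal{U}$.

\begin{lemma}[Harris \cite{Har}, Kleitman \cite{Kl}] \label{HK}
If $\mathcal{F} \subseteq 2^X$ is hereditary and $\mathcal{U} \subseteq 2^X$ is an upset, then $2^{|X|}|\mathcal{F} \cap \mathcal{U}| \leq |\mathcal{F}||\mathcal{U}|$.
\end{lemma}
\textbf{Proof.} This is clear for $X = \emptyset$. Otherwise, fix $x \in X$. Let $f_0$ and $f_1$ be the sizes of the hereditary families $\mathcal{F} \setminus \mathcal{F}(x)$ and $\{F \setminus \{x\} \colon F \in \mathcal{F}(x)\}$, and let $u_0$ and $u_1$ be the sizes of the upsets in $2^{X \setminus \{x\}}$ obtained from $\mathcal{U}$ in the same way. Then $f_0 \geq f_1$ and $u_0 \leq u_1$. By induction on $|X|$,
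\[2^{|X|}|\mathcal{F} \cap \mathcal{U}| \leq 2(f_0u_0 + f_1u_1) = |\mathcal{F}||\mathcal{U}| + (f_0 - f_1)(u_0 - u_1) \leq |\mathcal{F}||\mathcal{U}|,\]
as claimed.~\hfill{$\Box$}

\medskip
A standard consequence is that an intersecting subfamily of a hereditary family contains at most half of its sets; see, for example, \cite[Theorem 3]{FK}. The same argument works for two families.

\begin{cor} \label{density}
If $\mathcal{K}, \mathcal{L} \subseteq 2^X$ are non-empty and hereditary, and $\mathcal{C} \subseteq \mathcal{K}$ and $\mathcal{D} \subseteq \mathcal{L}$ are cross-intersecting, then
\[\frac{|\mathcal{C}|}{|\mathcal{K}|} + \frac{|\mathcal{D}|}{|\mathcal{L}|} \leq 1.\]
\end{cor}
\textbf{Proof.} Let $\mathcal{U}$ and $\mathcal{V}$ be the upsets consisting of the subsets of $X$ that contain a member of $\mathcal{C}$ and a member of $\mathcal{D}$, respectively. The complement of a set in $\mathcal{U}$ is never in $\mathcal{V}$, so $|\mathcal{U}| + |\mathcal{V}| \leq 2^{|X|}$. By Lemma~\ref{HK}, $|\mathcal{C}|/|\mathcal{K}| \leq |\mathcal{U}|/2^{|X|}$ and $|\mathcal{D}|/|\mathcal{L}| \leq |\mathcal{V}|/2^{|X|}$.~\hfill{$\Box$}

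\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.} The two stars are cross-intersecting, so only the inequality needs proof. Enlarging the smaller ground set does not affect the hypotheses, so we may take $m = n$. We may also assume that $\mathcal{A}$ and $\mathcal{B}$ are non-empty and, by Lemma~\ref{comp} and symmetry, that $\mathcal{B} \subseteq \mathcal{H}(1)$. Let
\begin{align*}
\mathcal{C} &= \mathcal{A} \setminus \mathcal{G}(1), & \mathcal{K} &= \mathcal{C} \cup \{G \setminus \{1\} \colon G \in \mathcal{G}(1)\},\\
\mathcal{D} &= \{B \setminus \{1\} \colon B \in \mathcal{B}\}, & \mathcal{L} &= \{H \setminus \{1\} \colon H \in \mathcal{H}(1)\}.
\end{align*}
The families $\mathcal{C} \subseteq \mathcal{K}$ and $\mathcal{D} \subseteq \mathcal{L}$ are cross-intersecting, because the sets in $\mathcal{C}$ avoid $1$. The families $\mathcal{L}$ and $\{G \setminus \{1\} \colon G \in \mathcal{G}(1)\}$ are hereditary. By (\ref{key}), the latter contains every proper subset of every set in $\mathcal{C}$, so $\mathcal{K}$ is hereditary too. Since $\mathcal{A}$ and $\mathcal{B}$ are non-empty, so are $\mathcal{K}$ and $\mathcal{L}$.

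Let $c = |\mathcal{C}|$ and $g = |\mathcal{G}(1)|$. Both $|\mathcal{K}|$ and $|\mathcal{A}|$ are at most $c + g$. Corollary~\ref{density} therefore gives
\[\frac{|\mathcal{B}|}{|\mathcal{H}(1)|} = \frac{|\mathcal{D}|}{|\mathcal{L}|} \leq 1 - \frac{c}{|\mathcal{K}|} \leq \frac{g}{c+g} \leq \frac{|\mathcal{G}(1)|}{|\mathcal{A}|},\]
which is the required inequality.~\hfill{$\Box$}

\medskip
Multiplying over all pairs, as in the proof of Theorem~\ref{many}, extends Theorem~\ref{main} to any number of families. For compressed families, this is the last theorem of \cite{Borg}.

\begin{theorem} \label{manyher}
Let $k \geq 2$, and for each $i \in [k]$, let $\mathcal{H}_i \subseteq 2^{[n_i]}$ be hereditary and compressed with respect to $1$. Any cross-intersecting families $\mathcal{A}_1 \subseteq \mathcal{H}_1, \dots, \mathcal{A}_k \subseteq \mathcal{H}_k$ satisfy
\[\prod_{i=1}^k |\mathcal{A}_i| \leq \prod_{i=1}^k |\mathcal{H}_i(1)|.\]
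The stars $\mathcal{H}_1(1), \dots, \mathcal{H}_k(1)$ attain the bound.
\end{theorem}

In contrast with Chv\'atal's conjecture, Theorem~\ref{main} does not hold for arbitrary hereditary families, even if largest stars are used. Take $\mathcal{G} = 2^{\{1,2\}} \cup 2^{\{3,4\}}$ and $\mathcal{H} = 2^{[4]}$, whose largest stars have sizes $2$ and $8$. If $\mathcal{A} = \{\{1,2\},\{3,4\}\}$ and $\mathcal{B}$ consists of the nine subsets of $[4]$ that meet both sets in $\mathcal{A}$, then $|\mathcal{A}||\mathcal{B}| = 18 > 16$.

\end{document}
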